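\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\qed}{\nobreak\hfill$\Box$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Ind}{\mathrm{Ind}}
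\newcommand{\mf}{\mathrm{mf}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Fields of definition of blocks, of their lifts and of their Brauer correspondents\footnote{{\bf MR Subject Classification:} 20C20, 20C11. {\bf Keywords:} Blocks of finite groups; Galois descent; Morita Frobenius numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
The Morita Frobenius number of a block is the degree of the smallest finite field over which its basic algebra is defined. It has an analogue for the lift of the block to characteristic zero. For every prime $p$ we determine all possible pairs of values of these two numbers: a pair $(m,n)$ occurs if and only if $m$ divides $n$. For each such pair we also construct a block with abelian defect groups and Morita Frobenius number $n$ whose Brauer correspondent has Morita Frobenius number $m$, although the two blocks are splendidly Rickard equivalent. Thus the field of definition of a block is neither a local nor a derived invariant, and it can grow without bound under lifting.
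\end{abstract}


\section{Introduction}\label{sec intro}

Let $p$ be a prime, let $k$ be an algebraic closure of $\FF_p$, and let $\calO$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$. A block idempotent $b$ of a finite group algebra $kG$ is defined over the finite field $\FF_p(b)$ generated by its coefficients. Its Brauer pairs may need a larger field, and Boltje, Karag\"uzel and Y\i lmaz \cite{BKY} showed that the Galois action on them is then recorded by one automorphism of a defect group. Its module category, on the other hand, may descend to a smaller field. The degree over $\FF_p$ of the smallest such field is the {\em Morita Frobenius number} $\mf_k(b)$. There is a corresponding number $\mf_\calO(b)$ for $\calO Gb$, see Definition~\ref{def mf}. Two basic questions about Galois descent for blocks arise.

\smallskip
(1) Is $\mf_k(b)=\mf_\calO(b)$? In other words, does descent in characteristic $p$ imply descent in characteristic $0$?

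\smallskip
(2) Is $\mf_k(b)$ determined by the local structure of $b$, or by its derived category?

\smallskip
The Main Theorem~\ref{thm main} answers both questions negatively, for every prime. It is clear that $\mf_k(b)$ divides $\mf_\calO(b)$, and we prove that this is the only restriction: whenever $m$ divides $n$, there is a block $b$ of a solvable group with
\begin{equation*}
  \mf_k(b)=m\quad\text{and}\quad\mf_\calO(b)=n\,.
\end{equation*}
There is also a block $b$ with abelian defect groups, splendidly Rickard equivalent to its Brauer correspondent $c$, with
\begin{equation*}
  \mf_k(c)=\mf_\calO(c)=m\quad\text{and}\quad \mf_k(b)=\mf_\calO(b)=n\,.
\end{equation*}
In both cases the form over $\FF_{p^m}$ is provided by a block of a finite group, and the fusion system of that block is saturated precisely when $p$ does not divide $n/m$, see Theorem~\ref{thm nonsplit}. We also obtain isomorphic block algebras over $k$ with the same fusion system and inequivalent K\"ulshammer--Puig classes, see Corollary~\ref{cor KP}.

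Morita Frobenius numbers go back to Kessar's work \cite{K} on Donovan's conjecture, and the version over $\calO$ is due to Eaton and Livesey \cite{EaL}. Donovan's conjecture, of which a proof has been announced in \cite{OAI}, bounds them in terms of the defect group; we do not use this. They are at most $4$ for quasi-simple groups, by Farrell and Kessar \cite{FK}. Benson and Kessar \cite{BK} found the first blocks with $\mf_k(b)>1$. Livesey \cite{Liv} showed that $\mf_\calO(b)$ is unbounded, and Eisele and Livesey \cite{EiL} did the same for $\mf_k(b)$. The possibility that the two numbers differ is pointed out in \cite{Lin} and \cite{Liv}. We know of no earlier counterexample to (1) or (2). Our results do not decide the conjecture of Kessar and Linckelmann \cite{KL} that Brou\'e's equivalences exist over $\FF_p(b)$. They show that such equivalences do not control descent below that field.

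The use of a Heisenberg extension of affine groups in Section~\ref{sec family} is taken from \cite{EiL}. The use of Weiss' theorem in Section~\ref{sec char 0} follows \cite{BKL} and \cite{Liv}. What we add is a family of blocks with $n$ slots, into which arbitrary finite groups can be inserted and which Galois conjugation permutes cyclically. We fill the slots with groups that one kind of equivalence can tell apart and another cannot. For Question~(1) and $p=2$ these are the groups of Garc\'\i a-Lucas, Margolis and del R\'\i o \cite{GMR}. For odd $p$ we construct a substitute.

\begin{notation}
The symbols $p$, $k$ and $\calO$ keep the above meaning, and $\calR$ stands for $k$ or $\calO$. Morita equivalences between $\calR$-algebras are $\calR$-linear. A block idempotent of $kG$ and its lift to $\calO G$ are denoted by the same letter.

\smallskip
If a finite group $E$ acts on a $k$-algebra $A$ and $\alpha\in H^2(E,k^\times)$, then $A\rtimes_\alpha E$ denotes the corresponding crossed product. For a finite-dimensional $k$-algebra $A$ we write $J(A)$ for its radical and $\gr A:=\bigoplus_{i\ge0}J(A)^i/J(A)^{i+1}$.

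\smallskip
For a group $H$ and a finite set $\Omega$, we write $H^\Omega$ for the direct product of copies of $H$ indexed by $\Omega$.
\end{notation}


\section{Galois conjugates and equivalences}\label{sec prelim}

Throughout this section, $G$ is a finite group. We fix the definitions and state two results that will be used later.

Let $\gamma$ be the ring automorphism of $kG$ which raises all coefficients to the $p$-th power. It permutes the block idempotents of $kG$, hence also those of $\calO G$.

\begin{definition}(\cite{K}, \cite{EaL})\label{def mf}
For a block idempotent $b$ of $\calR G$, the {\em Morita Frobenius number} $\mf_\calR(b)$ is the least integer $i\ge1$ such that $\calR Gb$ and $\calR G\gamma^i(b)$ are Morita equivalent.
\end{definition}

\begin{remark}\label{rem mf}
(a) The integers $i$ for which $kGb$ and $kG\gamma^i(b)$ are Morita equivalent form a subgroup of $\ZZ$. A Morita equivalence over $\calO$ induces one over $k$. Therefore $\mf_k(b)$ divides $\mf_\calO(b)$.

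\smallskip
(b) By \cite[Lemma~2.1]{K}, a finite-dimensional $k$-algebra has an $\FF_{p^i}$-form if and only if it is isomorphic to its $i$-th Frobenius twist. Thus the basic algebra of $kGb$ has an $\FF_{p^i}$-form if and only if $\mf_k(b)$ divides $i$.
\end{remark}

The first result is due to Weiss \cite{W} over $\ZZ_p$. For general $\calO$ see \cite[Theorem~1.2]{MSZ}.

\begin{theorem}\label{thm Weiss}
Let $Q$ be a normal subgroup of a finite $p$-group $P$ and let $M$ be an $\calO P$-lattice. If $M$ is free over $\calO Q$ and the fixed point lattice $M^Q$ is a permutation $\calO[P/Q]$-module, then $M$ is a permutation $\calO P$-module.
\end{theorem}

For splendid Rickard complexes we refer to \cite{Ri}. The second result is due to Marcus. Splendidness is preserved in it because the indices involved are prime to $p$.

\begin{theorem}(\cite[Theorem~3.4]{M})\label{thm Marcus}
Let $N$ be a normal subgroup of $G$ of index prime to $p$, let $G'\le G$ with $G=NG'$, and set $N':=N\cap G'$. Let $\epsilon$ and $\epsilon'$ be the principal block idempotents of $\calO N$ and $\calO N'$. Set $\Delta:=\{(g,g')\in G\times G'\mid gN=g'N\}$. Let $Y$ be a bounded complex of $\calO\Delta$-modules whose restriction to $N\times N'$ is a splendid Rickard complex for $\calO N\epsilon$ and $\calO N'\epsilon'$. Then $\Ind_\Delta^{G\times G'}(Y)$ is a splendid Rickard complex for $\calO G\epsilon$ and $\calO G'\epsilon'$.
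\end{theorem}


\section{A family of blocks}\label{sec family}

Throughout this section, $n$ is a positive integer and $t:=p^n-1$, so that $p$ has multiplicative order $n$ modulo $t$. The indices $i$, $j$, $l$ run through $\ZZ/n\ZZ$. We fix three distinct primes $r$, $s$, $u$, all congruent to $1$ modulo $2pt$.

\bigskip
We begin with a $p'$-group. Let
\begin{equation*}
  T:=\langle a_1,a_2,z\mid a_1^t=a_2^t=z^t=1,\ [a_1,a_2]=z,\ z\text{ central}\rangle
\end{equation*}
be the Heisenberg group of order $t^3$. Let $R:=\bigoplus_jR_j$ with $R_j:=\FF_r$, let $S:=\FF_s$, and let $C$ be a group of order $u$. Choose $\rho_0\in\FF_r^\times$ of order $t$ and define $\rho_j\in\langle\rho_0\rangle$ by $\rho_{j+1}^p=\rho_j$. The $n$ elements $\rho_j$ are distinct. Let $a_1$ act on $R_j$ by $\rho_j$ and trivially on $S$. Let $a_2$ act trivially on $R$, and on $S$ by a scalar of order $t$. We set
\begin{equation*}
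  L:=C\times\bigl((R\times S)\rtimes T\bigr)\,,\quad Z:=\langle z\rangle\le Z(L)\,,\quad E:=L/Z\,.
\end{equation*}
The group $L$ has an automorphism $f$ of order $n$ which fixes $C$, $S$ and $a_2$ pointwise, maps $R_j$ to $R_{j+1}$ by the identity of $\FF_r$, and satisfies $f(a_1)=a_1^p$ and $f(z)=z^p$.

Fix a faithful character $\theta\colon Z\to k^\times$ and put $\theta_i:=\theta^{p^i}=\theta\circ f^i$. Let $e_i$ be the primitive idempotent of $kZ$ belonging to $\theta_i$. Let $\alpha_i\in H^2(E,k^\times)$ be the image under $\theta_i$ of the class of the central extension $L$. These classes are inflated from $E/CRS\cong T/Z$. They are pairwise distinct, since the commutator pairing of $\alpha_i$ takes the value $\theta_i(z)$ on the commuting elements $a_1Z$ and $a_2Z$.

Let $\Omega_j$ be the set $\FF_r$, on which $R_j$ acts by translations, $a_1$ acts by multiplication with $\rho_j$, and $C$, $S$, $a_2$ and the $R_l$ with $l\ne j$ act trivially. This is an $E$-set. Finally, put $K_j:=\bigoplus_{l\ne j}R_l$, a normal subgroup of $E$.

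\begin{definition}\label{def G}
Suppose that for each $j$ we are given a finite group $H_j$ and an integer $d_j\ge2$. Set $H:=\prod_jH_j^{\Omega_j}$, on which $E$ acts by permuting the factors, and choose $N$ with $p^N>2|H|$. Define $(\ZZ/p^N\ZZ)E$-modules
\begin{equation*}
  W_j:=\bigl[(\ZZ/p^N\ZZ)[E/K_j],\,C\bigr]\quad\text{and}\quad W:=\bigoplus_jW_j^{\oplus d_j}\,,
\end{equation*}
and set
\begin{equation*}
  G:=(W\times H)\rtimes L\,,\quad V:=k\otimes_\ZZ W\,,\quad b_i:=\epsilon e_i\,,
\end{equation*}
where $\epsilon$ is the principal block idempotent of $kH$. We write $\Lambda_j$ for the principal block algebra of $kH_j$, so that $\Lambda:=kH\epsilon=\bigotimes_j\Lambda_j^{\otimes\Omega_j}$.
\end{definition}

Note that $W$ is homocyclic of exponent $p^N$, that $[W,C]=W$, and that $E/K_j$ acts faithfully on $k\otimes W_j$. The groups $K_j$ intersect trivially and $d_j\ge2$. Hence {\em every non-identity element of $E$ has a fixed space of codimension at least $2$ in $V$}.

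\begin{proposition}\label{prop blocks}
{\rm (a)} The $b_i$ are distinct block idempotents of $kG$, with $\gamma(b_i)=b_{i+1}$ and $kGb_i\cong(\Lambda\otimes kW)\rtimes_{\alpha_i}E$. Their defect groups are the Sylow $p$-subgroups of $G$.

\smallskip
{\rm (b)} Let $i\in\ZZ/n\ZZ$. Suppose that, for every $j$, one has $d_{j+i}=d_j$ and the principal block algebras of $\calR H_j$ and $\calR H_{j+i}$ are isomorphic. Then $\calR Gb_0\cong\calR Gb_i$.
\end{proposition}

\begin{proof}
(a) Since $W$ is a normal $p$-subgroup of $G$, every central idempotent of $kG$ lies in $kC_G(W)$. One has $C_G(W)=W\times H\times Z$, a subgroup of index prime to $p$, and $b_i$ is a $G$-stable block idempotent of this subgroup of maximal defect. Thus $b_i$ is a block idempotent of $kG$ of maximal defect. The other assertions follow from the definitions and from $\gamma(\epsilon)=\epsilon$.

\smallskip
(b) The algebra $\calR G\epsilon$ is the skew group algebra of $L$ over $\calR W\otimes\calR H\epsilon$. The automorphism $f^i$ induces isomorphisms $W_j\to W_{j+i}$. The tensor powers of the given isomorphisms, taken along the identity maps $\Omega_j\to\Omega_{j+i}$, form an automorphism of $\calR H\epsilon$. Both constructions turn the action of $g\in L$ into the action of $f^i(g)$. Together with $f^i$ they therefore define an automorphism of $\calR G\epsilon$. It maps $b_i$ to $b_0$.
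\end{proof}

Sections~\ref{sec char p} and~\ref{sec char 0} contain two partial converses of Proposition~\ref{prop blocks}(b). Both use the following lemma.

\begin{lemma}\label{lem shift}
Let $\beta\in\Aut(E)$ and suppose that the twist of the $kE$-module $V$ by $\beta$ is isomorphic to $V$. Then there exists $i\in\ZZ/n\ZZ$ such that, for all $j$,
\begin{equation*}
  \beta(R_j)=R_{j+i}\,,\quad d_{j+i}=d_j\,,\quad \beta^*\alpha_j=\alpha_{j+i}\,.
\end{equation*}
\end{lemma}

\begin{proof}
The subgroups $R$, $S$ and $C$ are normal Sylow subgroups of $E$, so they are $\beta$-stable. The kernels of the non-trivial characters of $R$ that occur in $V$ are exactly the groups $K_j$. Thus $\beta$ permutes the $K_j$, and therefore also the $R_j$. Say $\beta(R_j)=R_{\tau(j)}$, and put $i:=\tau(0)$.

The group $E/CRS$ acts on $R_j$ and on $S$ through characters $\chi_j$ and $\psi$ with values in $\FF_r^\times$ and $\FF_s^\times$. One has $\chi_{\tau(j)}\circ\beta=\chi_j$ and $\psi\circ\beta=\psi$. Likewise $\chi_{j+i}\circ f^i=\chi_j$ and $\psi\circ f^i=\psi$. The pair $(\chi_i,\psi)$ is injective on $E/CRS$, so $\beta$ and $f^i$ agree on $E/CRS$. As the $\chi_j$ are distinct, $\tau(j)=j+i$. As $\alpha_j$ is inflated from $E/CRS$, we get $\beta^*\alpha_j=(f^i)^*\alpha_j=\alpha_{j+i}$.

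Finally, $\dim[V,R_j]=d_j\dim[k\otimes W_j,R_j]$, and the last dimension is positive and independent of $j$. Hence $d_{j+i}=d_j$.
\end{proof}


\section{Equivalences in characteristic $p$}\label{sec char p}

We keep the notation of Definition~\ref{def G}, with arbitrary finite groups $H_j$. Let $I$ be the set of isomorphism classes of simple $\Lambda$-modules. It is an $E$-set. We will recover $E$ from the Morita class of $kGb_i$ as a fundamental group, and $\alpha_i$ as a Brauer class.

\begin{proposition}\label{prop recover}
Suppose that $kGb_0$ and $kGb_i$ are Morita equivalent. Then there exist $\beta\in\Aut(E)$ and a permutation $\pi$ of $I$ with the following properties.

\smallskip
{\rm (i)} The twist of $V$ by $\beta$ is isomorphic to $V$.

\smallskip
{\rm (ii)} One has $\pi(g\phi)=\beta(g)\pi(\phi)$ and $\dim\Ext^1_\Lambda(\pi\phi,\pi\psi)=\dim\Ext^1_\Lambda(\phi,\psi)$ for all $g\in E$ and $\phi,\psi\in I$.

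\smallskip
{\rm (iii)} One has $\beta^*\alpha_i=\alpha_0$.
\end{proposition}

\begin{proof}
{\em Step 1: Passage to a polynomial ring.} Let $B$ be a finite-dimensional $k$-algebra with radical $J$. The tensor algebra of $J/J^2$ over $B/J$ maps onto $\gr B$. Let $A(B)$ be the quotient of this tensor algebra by the ideal generated by the homogeneous elements of degree less than $p^N$ in the kernel. This construction commutes with forming matrix algebras and with passing to $eBe$ for a full idempotent $e$. So if $B'$ is Morita equivalent to $B$, then the graded algebra $A(B')$ is isomorphic to the corner of a matrix algebra over $A(B)$ at a full idempotent of degree $0$.

Take $B=kGb_l$. Since $E$ is a $p'$-group, $J(B)=J(\Lambda\otimes kW)B$. Hence
\begin{equation*}
  \gr B=(\gr\Lambda\otimes\gr kW)\rtimes_{\alpha_l}E\,,\quad\text{where}\quad \gr kW=\Sym(V)/(v^{p^N}\mid v\in V)\,.
\end{equation*}
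The graded algebra
\begin{equation*}
  A_l:=(\gr\Lambda\otimes\Sym(V))\rtimes_{\alpha_l}E
\end{equation*}
agrees with $\gr B$ in degrees less than $p^N$. As a quotient of the tensor algebra, it is defined by the relations of $\gr\Lambda$ and by commutation relations of degree $2$. The former are generated in degrees at most the Loewy length of $\Lambda$, which is at most $|H|$. Since $p^N>2|H|$, we obtain $A(B)=A_l$. Thus there is a Morita equivalence between $A_0$ and $A_i$ which induces a graded isomorphism of their centers.

\smallskip
{\em Step 2: Centers.} Let $X$ be the affine space with coordinate ring $\Sym(V)$. The algebra $\gr\Lambda\otimes\Sym(V)$ is free over the domain $\Sym(V)$, and $E$ acts faithfully on $V$. So an element of $A_l$ that commutes with $V$ has no component at any $g\ne1$ in $E$. It follows that
\begin{equation*}
  Z(A_l)=(Z(\gr\Lambda)\otimes\Sym(V))^E\,.
\end{equation*}
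The algebra $\gr\Lambda$ has the same connected Ext-quiver as the block algebra $\Lambda$. Its center is therefore local, and $Z(A_l)$ modulo its nilradical is the coordinate ring of $X/E$.

The positive part of $\gr\Lambda$ generates a nilpotent ideal of $A_l$ with quotient
\begin{equation*}
  \bar A_l:=(\Lambda/J(\Lambda)\otimes\Sym(V))\rtimes_{\alpha_l}E\,.
\end{equation*}
This is the largest nilpotent ideal, because $\bar A_l$ embeds in its localization at the non-zero elements of $\Sym(V)^E$, which is semisimple. The center of $\bar A_l$ is the coordinate ring of $(I\times X)/E$, and the map $Z(A_l)\to Z(\bar A_l)$ corresponds to the projection onto $X/E$.

Our Morita equivalence thus gives an automorphism $\eta$ of $X/E$ fixing the image of the origin, and an automorphism $\eta'$ of $(I\times X)/E$ lying over $\eta$.

\smallskip
{\em Step 3: Construction of $\beta$ and $\pi$.} Let $X^\circ\subseteq X$ be the open set on which $E$ acts freely. Its complement has codimension at least $2$. As $E$ contains no pseudo-reflection, the Chevalley--Shephard--Todd theorem shows that $X^\circ/E$ is the smooth locus of $X/E$. So $X^\circ/E$ is $\eta$-stable.

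Every $E$-torsor over $X^\circ$ is trivial. Indeed, it extends to $X$ by purity of the branch locus, and an affine space has no non-trivial connected \'etale Galois cover of degree prime to $p$; see \cite[X.3 and XIII]{SGA}. Let $q\colon X^\circ\to X^\circ/E$ be the quotient map. The pullback of $q$ along $\eta q$ then has a section, which is a morphism $\tilde\eta\colon X^\circ\to X^\circ$ with $q\tilde\eta=\eta q$. It is finite \'etale of degree $1$, hence an automorphism. It normalizes the group of deck transformations, so $\tilde\eta g=\beta(g)\tilde\eta$ for some $\beta\in\Aut(E)$ and all $g\in E$.

By the codimension condition, $\tilde\eta$ extends to an automorphism of $X$. This extension fixes the origin, and its tangent map there proves (i).

The pullback of $(I\times X^\circ)/E\to X^\circ/E$ along $q$ is $I\times X^\circ$. Since $X^\circ$ is connected, $\eta'$ and $\tilde\eta$ induce an automorphism of $I\times X^\circ$ of the form $(\pi,\tilde\eta)$. It satisfies $\pi(g\phi)=\beta(g)\pi(\phi)$.

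\smallskip
{\em Step 4: Extensions.} For $\phi\in I$ and a closed point $x\in X^\circ$, let $M_l(\phi,x)$ be the $A_l$-module induced from the simple $\gr\Lambda\otimes\Sym(V)$-module $\phi\otimes k_x$. As $x$ has trivial stabilizer, this is the unique simple $\bar A_l$-module whose central character is the orbit of $(\phi,x)$. Hence the equivalence sends $M_0(\phi,x)$ to $M_i(\pi\phi,\tilde\eta x)$. Modules supported at different points of $X$ have no extensions, so Shapiro's lemma and the K\"unneth formula give
\begin{equation*}
  \dim\Ext^1_{A_l}(M_l(\phi,x),M_l(\psi,x))=\dim\Ext^1_\Lambda(\phi,\psi)+\delta_{\phi,\psi}\dim V\,.
\end{equation*}
This completes the proof of (ii).

\smallskip
{\em Step 5: The cohomology class.} Let $\phi\in I$ be fixed by $E$. Then $\phi=\bigotimes_j\phi_j^{\otimes\Omega_j}$ with simple $\Lambda_j$-modules $\phi_j$. The action of $E$ on $\End_k(\phi)$ comes from a linear action on $\phi$, by permutation of the tensor factors. Therefore the direct factor of $\bar A_l$ belonging to $\phi$ is a matrix algebra over $\Sym(V)\rtimes_{\alpha_l}E$.

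Apply this to the trivial module and to its image under $\pi$, and pass to the function field $k(X)$. We obtain a Morita equivalence between $k(X)\rtimes_{\alpha_0}E$ and $k(X)\rtimes_{\alpha_i}E$ which induces $\eta$ on the centers. Transporting the second algebra along $(\tilde\eta,\beta)$ shows that $\alpha_0$ and $\beta^*\alpha_i$ define the same element of the relative Brauer group $H^2(E,k(X)^\times)$.

By unique factorization, $k(X)^\times/k^\times$ is a permutation $\ZZ E$-module, so its first cohomology vanishes. Thus $H^2(E,k^\times)\to H^2(E,k(X)^\times)$ is injective, and (iii) follows.
\end{proof}

\begin{definition}\label{def regular}
The {\em valency} of a simple module $\phi$ of a finite-dimensional $k$-algebra is $v(\phi):=\sum_\psi\dim\Ext^1(\phi,\psi)$, where $\psi$ runs through the simple modules. We call the algebra {\em homogeneous} if all its simple modules have the same valency.
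\end{definition}

\begin{corollary}\label{cor char p}
Suppose that $kGb_0$ and $kGb_i$ are Morita equivalent. Then, for every $j$, one has $d_{j+i}=d_j$, and $\Lambda_{j+i}$ is homogeneous if and only if $\Lambda_j$ is.
\end{corollary}

\begin{proof}
Let $\beta$ and $\pi$ be as in Proposition~\ref{prop recover}. By Lemma~\ref{lem shift}, $\beta(R_{j+i})=R_j$ and $d_{j+i}=d_j$ for all $j$.

Regard the elements of $I$ as tuples indexed by the disjoint union of the $\Omega_j$. By the K\"unneth formula, the valency of a tuple is the sum of the valencies of its entries. Moreover, two distinct tuples have a non-split extension if and only if they differ in exactly one entry and the two entries in that position have one.

We claim that $\Lambda_j$ is not homogeneous if and only if there exist $\phi,\psi\in I$ such that
\begin{equation*}
  R_j\text{ fixes }\phi\text{ but not }\psi\,,\quad\Ext^1_\Lambda(\phi,\psi)\ne0\,,\quad v(\phi)\ne v(\psi)\,.
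\end{equation*}
Such $\phi$ and $\psi$ must differ in a position in $\Omega_j$, and their entries there have different valencies. Conversely, if $\Lambda_j$ is not homogeneous, its connected quiver has an arrow $\lambda\to\mu$ with $v(\lambda)\ne v(\mu)$. Take $\phi$ constant equal to $\lambda$ on $\Omega_j$, and obtain $\psi$ by changing one of these entries to $\mu$. This proves the claim. By Proposition~\ref{prop recover}(ii), the displayed condition holds for $j+i$ if and only if it holds for $j$.
\end{proof}


\section{Equivalences in characteristic zero}\label{sec char 0}

For suitable groups $H_j$, an equivalence over $\calO$ remembers their isomorphism types. We first show that an equivalence over $k$ need not.

\begin{definition}\label{def admissible}
If $p=2$, we call a finite group {\em admissible} if it is a $2$-group. If $p$ is odd, we call it {\em admissible} if it has the form $Q\rtimes F$, where $Q$ is a $p$-group and $F$ is a $2$-group acting faithfully on $Q$ with $[Q,Z(F)]=Q$.
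\end{definition}

The group algebra over $k$ of an admissible group has only one block.

\begin{proposition}\label{prop seeds}
There exist non-isomorphic admissible groups $H'$ and $H''$ with $kH'\cong kH''$.
\end{proposition}

\begin{proof}
For $p=2$ this is the main result of \cite{GMR}: there are non-isomorphic $2$-groups with isomorphic group algebras over $\FF_2$. Let $p$ be odd.

Let $U$ be the set $(\ZZ/p^2\ZZ)^2\times\FF_p$ with the product $(v,a)(v',a')=(v+v',a+a'+\frac12\det(v,v'))$. Then
\begin{equation*}
  U=\langle x,y,w\mid x^{p^2}=y^{p^2}=w^p=1,\ [x,y]=w,\ w\text{ central}\rangle\,.
\end{equation*}
The group $\GL_2(\ZZ/p^2\ZZ)$ acts on $U$ by $g(v,a)=(gv,\det(g)a)$. Fix a quaternion subgroup $F$ of order $8$ of $\SL_2(\ZZ/p^2\ZZ)$, and a non-square $\varepsilon\in\FF_p^\times$.

\smallskip
We claim that $\FF_{p^2}U$ has an algebra automorphism $\kappa$ which commutes with $F$ and maps $w$ to $w^\varepsilon$. Let $\mathcal A$ be the finite group of $\FF_{p^2}$-algebra automorphisms of $\FF_{p^2}U$ that stabilize $\langle w\rangle$, and let $J$ be the radical of $\FF_{p^2}U$. The actions on $J/J^2$ and on $\langle w\rangle$ define a homomorphism
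\begin{equation*}
  \mathcal A\to\GL_2(\FF_{p^2})\times\FF_p^\times\,,
\end{equation*}
whose kernel $\mathcal A_1$ is a $p$-group.

For $\lambda\in\FF_{p^2}$ put $y':=y(1+\lambda(x-1))$. Then $[x,y']=w$. Since $y^p$ is central and $x$ commutes with $w$, we have
\begin{equation*}
  y'^{\,p}=y^p\prod_{a=0}^{p-1}\bigl(1+\lambda(xw^a-1)\bigr)\quad\text{and}\quad
  y'^{\,p^2}=\bigl(1+\lambda^p(x^p-1)\bigr)^p=1\,.
\end{equation*}
So $x\mapsto x$, $y\mapsto y'$, $w\mapsto w$ defines an algebra endomorphism. It acts on $J/J^2$ by an elementary matrix with entry $\lambda$, hence belongs to $\mathcal A$. The same holds with $x$ and $y$ exchanged. Thus the image of $\mathcal A$ contains $\SL_2(\FF_{p^2})\times1$. It also contains $(g,\det g)$ for all $g\in\GL_2(\FF_p)$. Therefore it contains the central element $(\sqrt\varepsilon\cdot\mathrm{id},\varepsilon)$.

A preimage $\kappa$ of this element normalizes $\mathcal A_1F$. By the Schur--Zassenhaus theorem we may multiply $\kappa$ by an element of $\mathcal A_1$ so that it normalizes $F$. Then $[\kappa,F]\le F\cap\mathcal A_1=1$, which proves the claim.

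\smallskip
For $\delta\in\FF_p^\times$ let $Q_\delta:=(U\times U)/\langle(w,w^\delta)\rangle$, with the diagonal action of $F$. Set $H':=Q_1\rtimes F$ and $H'':=Q_\varepsilon\rtimes F$. Both groups are admissible, since $-1\in F$ inverts the Frattini quotient of $Q_\delta$. The map $\mathrm{id}\otimes\kappa$ induces an $F$-equivariant isomorphism $kQ_1\to kQ_\varepsilon$. Hence $kH'\cong kH''$.

The $\FF_pF$-module $Q_\delta/Z(Q_\delta)$ is the sum of two copies of the absolutely simple module $\FF_p^2$. Its commutator form is $(-\delta\det)\oplus\det$. Every simple submodule has the form $\{(av,a'v)\mid v\in\FF_p^2\}$ with $(a,a')\ne(0,0)$, and it is isotropic if and only if $a'^2=\delta a^2$. So an isotropic simple submodule exists for $\delta=1$ but not for $\delta=\varepsilon$. Thus $H'\not\cong H''$.
\end{proof}

For the rest of this section we assume that all $H_j$ in Definition~\ref{def G} are admissible. Then $\epsilon=1$. Write $H_j=Q_j\rtimes F_j$ as in Definition~\ref{def admissible}, with $F_j=1$ if $p=2$, and set
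\begin{equation*}
  P:=W\times\prod_jQ_j^{\Omega_j}\,,\quad F:=\prod_jF_j^{\Omega_j}\,,\quad\hat L:=F\rtimes L\,,\quad\hat E:=F\rtimes E\,.
\end{equation*}
Then $G=P\rtimes\hat L$. The $p'$-group $\hat E=\hat L/Z$ acts faithfully on $P$, and we regard it as a subgroup of both $\Aut(P)$ and $\Out(P)$. Inflation embeds $H^2(E,k^\times)$ in $H^2(\hat E,k^\times)$, and we keep the notation $\alpha_i$ for the inflated classes.

\begin{lemma}\label{lem group}
Let $\varphi\in\Aut(P)$ normalize $\hat E$ in $\Out(P)$, and let $\beta\in\Aut(\hat E)$ be given by conjugation with $\varphi$. If $\beta^*\alpha_0=\alpha_i$, then $H_0\cong H_i$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem we may change $\varphi$ by an inner automorphism so that it normalizes $\hat E$ in $\Aut(P)$. Then $\varphi$ and $\beta$ form an automorphism of $P\rtimes\hat E$. It stabilizes the central Sylow $u$-subgroup $C$ of $\hat E$. Hence it stabilizes $W=[P,C]$, $F=C_{\hat E}(W)$ and $H=C_P(C)F$.

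Lemma~\ref{lem shift} therefore applies to the automorphism of $E=\hat E/F$ induced by $\beta$. It shows that $HR_0$ is mapped onto $HR_i$. As $r$ does not divide $|H|$, Sylow's theorem gives $C_H(R_0)\cong C_H(R_i)$. Now
\begin{equation*}
  C_H(R_j)\cong H_j\times\prod_{l\ne j}H_l^{\,r}\,.
\end{equation*}
By the Krull--Remak--Schmidt theorem, $H_0^{\,r-1}\cong H_i^{\,r-1}$, and so $H_0\cong H_i$.
\end{proof}

\begin{proposition}\label{prop char 0}
If $\calO Gb_0$ and $\calO Gb_i$ are Morita equivalent, then $H_0\cong H_i$.
\end{proposition}

\begin{proof}
We may enlarge $\calO$ so that its field of fractions is a splitting field for all subgroups of $G$. Let $M$ be an $(\calO Gb_0,\calO Gb_i)$-bimodule inducing a Morita equivalence. Let $Y_l$ be the set of irreducible characters of $b_l$ with $P$ in their kernel. Reduction is a bijection from $Y_l$ to the simple $kGb_l$-modules, and $\sum_{\chi\in Y_l}\chi(1)^2=|\hat E|$. Let $Y$ be the image of $Y_i$ under $M$. Then reduction is also a bijection from $Y$ to the simple $kGb_0$-modules.

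\smallskip
{\em Step 1: We may assume that $Y=Y_0$.} Every $\chi\in Y$ is irreducible on $\hat L$. So $Z(\hat L)$ acts by scalars, and $[P,Z(\hat L)]\le\ker\chi$. Since $C\le Z(\hat L)$, we get $W\le\ker\chi$. If $p$ is odd, then $Z(\hat L)$ also contains the diagonal copy of $Z(F_j)$ in $F_j^{\Omega_j}$. In this case $P\le\ker\chi$ and $Y=Y_0$.

Let $p=2$, so that $P=W\times H$. The central characters of the members of $Y_i$ are congruent modulo $2^N$. Indeed, they agree on the class sums inside $PZ$. Any other conjugacy class is a union of $W$-orbits of lengths divisible by $2^N$, and its sum acts as $0$ modulo $2^N$ on every lattice on which $W$ acts trivially. The equivalence identifies the centers, so the central characters of the members of $Y$ are congruent modulo $2^N$ as well.

For a $G$-orbit of irreducible characters of $H$, multiply the sum of their central idempotents by $|H|$. This gives an element of $Z(\calO G)$ whose eigenvalue is $|H|$ on the characters over this orbit and $0$ on all others. Since $2^N>|H|$, all members of $Y$ lie over one irreducible character $\xi$ of $H$.

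The quotient $T$ of $G$ has a simple module of dimension $t$ over $\theta$. So some member of $Y$ has degree $t$. It follows that $\xi$ is linear and that the length of its $G$-orbit divides $t$. As $r$ does not divide $t$ and $R$ is normal in $L$, the group $R$ fixes $\xi$. But $R$ is transitive on each $\Omega_j$, so $L$ fixes $\xi$. Thus $\xi$ extends to a linear character of $G$ that is trivial on $W$ and $L$. After twisting $M$ on the left by the inverse of this character, we have $Y=Y_0$.

\smallskip
{\em Step 2: A permutation basis.} Regard $M$ as an $\calO[G\times G]$-module. It is free over $P\times1$ and over $1\times P$. The character of $M^{P\times1}$ is $\sum_{\chi\in Y_0}\chi\times\overline{\chi'}$, where $\chi'\in Y_i$ corresponds to $\chi$. Hence $P\times P$ acts trivially on $M^{P\times1}$. By the Cauchy--Schwarz inequality, this lattice has rank at most $|\hat E|$.

By Theorem~\ref{thm Weiss}, $M$ has a $P\times P$-stable basis $\mathcal B$. The orbits of $P\times P$ on $\mathcal B$ coincide with those of $P\times1$, and there are at most $|\hat E|$ of them. Both factors act freely, so every stabilizer has the form
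\begin{equation*}
  \Delta_\varphi:=\{(\varphi(x),x)\mid x\in P\}\,,\quad\varphi\in\Aut(P)\,.
\end{equation*}
The isomorphism type of an orbit is given by the class of $\varphi$ in $\Out(P)$.

Fix such a $\varphi$. Since $M$ is a $G\times G$-module, the Krull--Schmidt theorem shows that every element of the double coset $\hat E\varphi\hat E\subseteq\Out(P)$ is the type of an orbit. This double coset has at least $|\hat E|$ elements. So it has exactly $|\hat E|$ elements, and each occurs once. In particular $\varphi$ normalizes $\hat E$. Let $\beta$ be the induced automorphism of $\hat E$.

\smallskip
{\em Step 3: The cohomology class.} By Step~2, the fixed points of $\Delta_\varphi$ on $\mathcal B$ form one regular orbit of $Z(P)\times1$. They give a basis of the Brauer quotient $M(\Delta_\varphi)$. The fixed points of $Z(P)\times1$ in $M(\Delta_\varphi)$ therefore form a line. This line affords a homomorphism
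\begin{equation*}
  N_{G\times G}(\Delta_\varphi)\to k^\times
\end{equation*}
which extends the character $\theta_0\times\theta_i^{-1}$ of $Z\times Z$. It factors through the image of $N_{G\times G}(\Delta_\varphi)$ in $\hat L\times\hat L$, which is $\{(g,h)\mid gZ=\beta(hZ)\}$. That group is a central extension of $\hat E$ by $Z\times Z$, and $\theta_0\times\theta_i^{-1}$ maps its class to $\beta^*\alpha_0\cdot\alpha_i^{-1}$. Since the character extends, $\beta^*\alpha_0=\alpha_i$. Now apply Lemma~\ref{lem group}.
\end{proof}


\section{The Main Theorem}\label{sec main}

We need one more kind of group to insert in the slots.

\begin{proposition}\label{prop simple}
There exists a finite group $\Gamma$ with an abelian Sylow $p$-subgroup $D$ such that the following hold.

\smallskip
{\rm (i)} The principal blocks of $\calO\Gamma$ and $\calO N_\Gamma(D)$ are splendidly Rickard equivalent.

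\smallskip
{\rm (ii)} The principal block algebra of $kN_\Gamma(D)$ is homogeneous, and that of $k\Gamma$ is not.
\end{proposition}

\begin{proof}
For $p=2$ take $\Gamma=A_5$, so that $N_\Gamma(D)=A_4$. Then (i) is proved in \cite[Section~3]{Ri}. The valencies are $2,2,2$ for $kA_4$ and $2,1,1$ for the principal block of $kA_5$.

For odd $p$ take $\Gamma=\mathrm{PSL}_2(q)$ with a prime $q\equiv-1\pmod{p^2}$. Then $D$ is cyclic, and (i) is a case of Rouquier's theorem \cite{Ro}. The principal block algebra of $kN_\Gamma(D)$ is that of the dihedral group $D\rtimes C_2$, with valencies $1,1$. The Brauer tree of the principal block of $k\Gamma$ is a line with two edges. Its exceptional vertex is at one end and has multiplicity $(|D|-1)/2>1$, see \cite{Bo}. So the valencies are $1,2$.
\end{proof}

\begin{theorem}\label{thm main}
Let $p$ be a prime and let $m$ and $n$ be positive integers such that $m$ divides $n$.

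\smallskip
{\rm (a)} There exist a finite solvable group $G$ with a normal Sylow $p$-subgroup and a block idempotent $b$ of $kG$ such that, for every choice of $\calO$,
\begin{equation*}
  \mf_k(b)=m\quad\text{and}\quad\mf_\calO(b)=n\,.
\end{equation*}
Moreover, $kGb\cong kG\gamma^m(b)$.

\smallskip
{\rm (b)} There exist a finite group $G$ and a block idempotent $b$ of $kG$, with an abelian defect group $P$ and Brauer correspondent $c$ in $kN_G(P)$, such that, for every choice of $\calO$,
\begin{equation*}
  \mf_k(c)=\mf_\calO(c)=m\quad\text{and}\quad\mf_k(b)=\mf_\calO(b)=n\,.
\end{equation*}
Moreover, $\calO Gb$ and $\calO N_G(P)c$ are splendidly Rickard equivalent.
\end{theorem}

\begin{proof}
In both parts we use Definition~\ref{def G} with $b:=b_0$, with $d_j:=3$ for $j\in m\ZZ/n\ZZ$, and with $d_j:=2$ for all other $j$. The sequence $(d_j)$ is invariant under the shift by $i$ if and only if $m$ divides $i$. Recall that $\gamma^i(b)=b_i$ and $b_n=b_0$.

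\smallskip
(a) With $H'$ and $H''$ from Proposition~\ref{prop seeds}, set $H_0:=H'$ and $H_j:=H''$ for $j\ne0$. Then $G$ is solvable and has a normal Sylow $p$-subgroup. All $\Lambda_j$ are isomorphic, so $kGb_0\cong kGb_m$ by Proposition~\ref{prop blocks}(b). By Corollary~\ref{cor char p}, $\mf_k(b)=m$. For $0<i<n$ one has $H_0\not\cong H_i$, so $\mf_\calO(b)=n$ by Proposition~\ref{prop char 0}.

\smallskip
(b) With $\Gamma$ and $D$ from Proposition~\ref{prop simple}, set $H_0:=\Gamma$ and $H_j:=N_\Gamma(D)$ for $j\ne0$. Then $\Lambda_j$ is homogeneous if and only if $j\ne0$. By Corollary~\ref{cor char p}, $\mf_k(b)=n$. Since $\gamma^n(b)=b$, also $\mf_\calO(b)=n$.

The abelian group $P:=W\times\prod_jD^{\Omega_j}$ is a defect group of $b$. Its normalizer $G':=N_G(P)$ is the group of Definition~\ref{def G} for the same $W$ and with $N_\Gamma(D)$ in every slot. By Brauer's third main theorem, $c$ is the block idempotent $b_0$ of this group. Proposition~\ref{prop blocks}(b) and Corollary~\ref{cor char p}, applied to $G'$, give $\mf_k(c)=\mf_\calO(c)=m$.

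Let $Y_\Gamma$ be a splendid Rickard complex as in Proposition~\ref{prop simple}(i). Let $Y$ be the tensor product of $Y_\Gamma^{\otimes\Omega_0}$ with the principal block algebra of $W\times\prod_{j\ne0}H_j^{\Omega_j}$ over $\calO$, viewed as a bimodule. Then $Y$ is a splendid Rickard complex for the principal blocks of $W\times H$ and $(W\times H)\cap G'$. The group $L$ acts on $Y$: it permutes the factors of $Y_\Gamma^{\otimes\Omega_0}$, with the usual signs, and it acts by conjugation on the remaining factor. This extends $Y$ to the group $\Delta$ of Theorem~\ref{thm Marcus}, so $\Ind_\Delta^{G\times G'}(Y)$ is a splendid Rickard complex. The central subgroup $Z$ of $L$ acts trivially on $Y$, so its left and right actions on the induced complex agree. Multiplying by $e_0$ gives the required equivalence between $\calO Gb$ and $\calO G'c$.
\end{proof}


\section{Consequences of the Main Theorem}\label{sec consequences}

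We first restate Theorem~\ref{thm main} in terms of fields of definition. For a perfect field $K$ we write $\mathbf W(K)$ for its ring of Witt vectors.

\begin{corollary}\label{cor fields}
{\rm (a)} A pair $(m,n)$ of positive integers equals $(\mf_k(b),\mf_\calO(b))$ for some block $b$ of a finite group if and only if $m$ divides $n$.

\smallskip
{\rm (b)} For every $n$ there is a block $b$ such that $kGb$ has an $\FF_p$-form, while $\mathbf W(k)Gb$ is Morita equivalent to an algebra defined over $\mathbf W(\FF_{p^i})$ only if $n$ divides $i$.

\smallskip
{\rm (c)} For every $n$ there are $n$ Galois conjugate blocks with abelian defect groups which are pairwise splendidly Rickard equivalent over $\calO$ and pairwise not Morita equivalent over $k$.
\end{corollary}

\begin{proof}
Part (a) follows from Remark~\ref{rem mf}(a) and Theorem~\ref{thm main}(a).

For (b), take $m=1$ in Theorem~\ref{thm main}(a). The $\FF_p$-form exists by Remark~\ref{rem mf}(b). Suppose that $\mathbf W(k)Gb$ is Morita equivalent to an algebra defined over $\mathbf W(\FF_{p^i})$. Twisting by the $i$-th power of the Frobenius of $\mathbf W(k)$ shows that $\mathbf W(k)Gb_i$ is Morita equivalent to the same algebra. By Proposition~\ref{prop char 0}, $n$ divides $i$.

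For (c), take $m=1$ in Theorem~\ref{thm main}(b). The complex constructed there relates each $b_i$ to its Brauer correspondent. These correspondents are permuted transitively by the automorphism of $G'$ induced by $f$.
\end{proof}

The forms over the smaller field are themselves blocks, of the kind studied in \cite{BKY}.

\begin{theorem}\label{thm nonsplit}
Let $b$ be the block constructed for Part~(a) or Part~(b) of Theorem~\ref{thm main}, and set $K:=\FF_{p^m}$. There exist a finite group $G_2$ and a block idempotent $\tilde c$ of $kG_2$ with coefficients in $K$ such that the following hold.

\smallskip
{\rm (i)} In case (a), $kG_2\tilde c$ is Morita equivalent to $kGb$. In case (b), $\calO G_2\tilde c$ is splendidly Rickard equivalent to $\calO Gb$.

\smallskip
{\rm (ii)} The fusion system of $KG_2\tilde c$ is saturated if and only if $p$ does not divide $n/m$.
\end{theorem}

\begin{proof}
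Let $G_1$ be the group of Definition~\ref{def G} with the same $W$ and with the same group in every slot, namely $H''$ in case (a) and $N_\Gamma(D)$ in case (b). Denote its block idempotents $b_i$ by $c_i$. In case (a) one has $kG_1c_0\cong kGb$. In case (b), $c_0$ is the Brauer correspondent of $b$.

As in the proof of Proposition~\ref{prop blocks}(b), $f^m$ extends to an automorphism $\sigma$ of $G_1$ of order $n/m$. Set
\begin{equation*}
  G_2:=G_1\rtimes\langle\sigma\rangle\quad\text{and}\quad\tilde c:=\sum_{i\in m\ZZ/n\ZZ}c_i\in KG_2\,.
\end{equation*}
The group $\langle\sigma\rangle$ permutes the summands regularly. So $\tilde c$ is a block idempotent of $kG_2$, and induction is a splendid Morita equivalence from $\calO G_1c_0$ to $\calO G_2\tilde c$. This proves (i).

The normal Sylow $p$-subgroup $P$ of $G_1$ is a defect group of $\tilde c$. Elements of $G_2$ outside $G_1$ move the summand $W_0$ of $W$, so $C_{G_2}(P)=C_{G_1}(P)$. This group is the direct product of $Z$ and a subgroup of $W\times H$. Let $e$ be the product of $e_0$ and the principal block idempotent of the second factor. Then $(P,e)$ is a maximal Brauer pair of $\tilde c$ over a sufficiently large finite field. Moreover $K(e)=\FF_{p^n}$ and $K(\tilde c)=K$. By \cite[Theorem~6.3]{BKY}, the fusion system of $KG_2\tilde c$ is saturated if and only if $p$ does not divide $[K(e):K(\tilde c)]=n/m$.
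\end{proof}

Finally, we consider the K\"ulshammer--Puig class of a block at a defect group $P$. It is an element of $H^2(\Out_\calF(P),k^\times)$, where $\calF$ is the fusion system of the block.

\begin{corollary}\label{cor KP}
For every $n$ there are $n$ Galois conjugate blocks of a finite solvable group with isomorphic $k$-algebras and with the same fusion system $\calF$, whose K\"ulshammer--Puig classes at the defect group lie in $n$ different orbits of $\Aut(\calF)$.
\end{corollary}

\begin{proof}
Take the blocks $b_i$ from the proof of Theorem~\ref{thm main}(a) with $m=1$. Their $k$-algebras are isomorphic by Proposition~\ref{prop blocks}(b). One has $C_G(P)=Z(P)\times Z$, and the maximal Brauer pair $(P,e_i)$ is $G$-stable. So each $b_i$ has the fusion system $\calF=\calF_P(G)$, with $\Out_\calF(P)=\hat E$. Its K\"ulshammer--Puig class at $P$ is $\alpha_i$, or $\alpha_i^{-1}$ in the opposite convention.

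An automorphism of $\calF$ normalizes $\hat E$ in $\Out(P)$. If it carries $\alpha_l$ to $\alpha_{l+i}$, then it carries $\alpha_0$ to $\alpha_i$, because $\alpha_{j+1}=\alpha_j^{\,p}$ for all $j$. Lemma~\ref{lem group} then gives $H_0\cong H_i$, and so $i=0$.
\end{proof}


\end{document}
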